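\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=\textnormal{(\arabic*)},itemsep=0pt,topsep=3pt}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newcommand{\CC}{\widehat{\mathbb C}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\CJ}{\Crit'(f)}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title{\Large\bfseries Absolute winning and bounded geometry\\ of critical points for rational maps}
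\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.5cm}

\begin{abstract}
\noindent For a rational map $f$ and a point $y$ of its Julia set, let $E(f,y)$ be the set of points of the Julia set whose orbits do not approach $y$. We determine exactly when $E(f,y)$ is absolute winning, for every rational map whose recurrent critical points are not approached by other critical orbits. This class contains all polynomials $z^\ell+v$. The property fails if and only if $y$ lies in the $\omega$-limit set of a critical point with \emph{bounded geometry}: its consecutive closest returns are comparable, and the derivatives along them are bounded. Cremer points and boundaries of rotation domains always lie in such limit sets. For arbitrary rational maps we prove absolute winning under a condition at a sequence of scales, with no assumption on periodic points or on expansion.

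\smallskip
\noindent{\it 2020 Mathematics Subject Classification}: 37F10, 37F15, 11J83.

\noindent{\it Keywords}: Julia set, absolute winning, exceptional set, closest return, Ma\~n\'e's theorem.
\end{abstract}

\section{Introduction}

Consider a rational map $f:\CC\to\CC$ of degree at least two with Julia set $J(f)$, and let $\cO^+(x)=\{f^n(x):n\ge0\}$ denote the orbit of $x$. The exceptional sets of a point $y\in J(f)$ and of a set $Y\subset J(f)$ are
\[
 E(f,y)=\{x\in J(f):y\notin\overline{\cO^+(x)}\},\qquad
 E(f,Y)=\bigcap_{y\in Y}E(f,y).
\]
Ji~\cite{Ji} recently proved that every $E(f,y)$ is absolute winning on $J(f)$ when $f$ has no neutral cycles, is expanding away from critical points, and is backward contracting. This raises the question of which pairs $(f,y)$ have the property. We answer it for a class that contains every rational map with at most one critical point in its Julia set. The maps may have neutral cycles and may be infinitely renormalizable. The answer depends only on the closest returns of the critical points.

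Winning properties of exceptional sets were established for toral endomorphisms by Dani~\cite{Dani} and Broderick, Fishman and Kleinbock~\cite{BFK}, for expanding circle maps by Tseng~\cite{Tseng}, for conformal expanding maps by Wu~\cite{Wu}, and for intermittent interval maps by Duvall~\cite{Duvall}. For rational maps, the Hausdorff dimension of exceptional sets was studied by Abercrombie and Nair~\cite{AN} and by Campos and Gelfert~\cite{CG}. Backward contraction was introduced by Rivera-Letelier~\cite{RL}, and~\cite{Ji} rests on its consequences in~\cite{RLS}. Its relation to derivatives along critical orbits was studied by Li and Shen~\cite{LS} for finitely renormalizable polynomials, and by Rivera-Letelier and Shen~\cite{RLS2} for unicritical polynomials with a priori bounds.

In our setting neither puzzles nor a priori bounds are available. We use instead a dichotomy at each scale. If no ball of definite relative size around a critical value returns univalently to that scale, then all pull-backs there are small, and Alice can defend the scale. The proof is a variant of the covering induction of Ma\~n\'e~\cite{Mane} (see also~\cite{ST}), restarted at each critical point. Alice's strategy follows the potential game scheme of~\cite{Wu,Ji}. If such returns exist at all small scales, we construct at each scale a preimage of the critical point with bounded geometry, and Bob plays on the Cantor set that these preimages generate. This step combines a minimal choice, akin to the shortest interval argument of real dynamics, with the familiar fact that a ball around a Julia point cannot be mapped into itself, which is used in a similar way in~\cite{LPS}.

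\subsection{Notation}

The distance $d$, the open balls $B(x,r)$, diameters and the norms $|Df|$ all refer to the spherical metric. Let $\Crit(f)$ be the critical set, $\CJ=\Crit(f)\cap J(f)$, and $\ell_c$ the local degree at $c$. We write $\omega(x)$ for the $\omega$-limit set of $x$ and put $P(x)=\overline{\cO^+(f(x))}$. A \emph{pull-back} of a ball $B$ by $f^n$, $n\ge0$, is a component of $f^{-n}(B)$. It is \emph{univalent} if $f^n$ is injective on it. An \emph{inverse branch} on $B$ is a holomorphic right inverse on $B$ of some $f^n$, $n\ge0$.

A point $c\in\CJ$ is \emph{recurrent} if $c\in\omega(c)$. Its \emph{closest return times} $1=n_1<n_2<\cdots$ are the integers $n\ge1$ such that $d(f^n(c),c)<d(f^m(c),c)$ for all $1\le m<n$.

\begin{defi}\label{def:bg}
A recurrent point $c\in\CJ$ has \emph{bounded geometry} if
\[
 \inf_k\frac{d(f^{n_{k+1}}(c),c)}{d(f^{n_k}(c),c)}>0
 \quad\text{and}\quad \sup_k|Df^{n_k}(f(c))|<\infty .
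\]
Let $\Sigma(f)$ be the union of the sets $\omega(c)$ over all such points $c$.
\end{defi}

\begin{defi}
A point $c\in\CJ$ is \emph{isolated} if $c\notin P(c')$ for every critical point $c'\ne c$. The map $f$ is \emph{separated} if every recurrent point of $\CJ$ is isolated.
\end{defi}

Every map with $\#\CJ\le1$ is separated, by fact (F) in Subsection~\ref{sec:dist}. For general maps we use the following notion.

\begin{defi}\label{def:barrier}
Let $\cC\subset\CJ$ and $0<\eps<1$. An \emph{$\eps$-barrier} for $\cC$ is a choice of radii $s_c\in(0,\eps)$, $c\in\cC$, such that for all $c,c'\in\cC$ and $n\ge0$, the iterate $f^n$ does not map $B(f(c),\eps s_c^{\ell_c})$ univalently into $B(c',s_{c'})$. We say that $\cC$ \emph{has barriers} if it has an $\eps$-barrier for every $\eps$.
\end{defi}

An $\eps$-barrier is also an $\eps'$-barrier for $\eps'>\eps$, and it restricts to an $\eps$-barrier for each subset of $\cC$. For $y\in J(f)$ put
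\[
 \cC(y)=\{c\in\CJ:y\in\overline{\cO^+(c)}\}.
\]

\subsection{Statement of results}

The main theorem is the following criterion.

\begin{theoalph}\label{thm:main}
Let $f$ be a separated rational map of degree at least two and let $y\in J(f)$. Then $E(f,y)$ is absolute winning on $J(f)$ if and only if $y\notin\Sigma(f)$.
\end{theoalph}

\begin{coro}\label{cor:nd}
Let $f$ be separated. For countable $Y\subset J(f)$, the set $E(f,Y)$ is absolute winning if and only if $Y\cap\Sigma(f)=\varnothing$. The set of points whose orbits are not dense in $J(f)$ is absolute winning if and only if $\Sigma(f)\ne J(f)$.
\end{coro}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:games}. If $y\in J(f)\setminus\Sigma(f)$, the set of nondense orbits contains the absolute winning set $E(f,y)$. If $\Sigma(f)=J(f)$, then for some $c$ with bounded geometry the invariant set $\omega(c)$ has interior in $J(f)$, and hence equals $J(f)$. Then $E(f,c)$ is exactly the set of nondense orbits, and it is not absolute winning.
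\end{proof}

The positive half of Theorem~\ref{thm:main} comes from a result about all rational maps.

\begin{theoalph}\label{thm:barrier}
Let $f$ be any rational map of degree at least two and let $y\in J(f)$. If $\cC(y)$ has barriers, then $E(f,y)$ is absolute winning on $J(f)$.
\end{theoalph}

For separated maps the proof of Theorem~\ref{thm:main} shows that this condition is also necessary. We do not know whether it is necessary for the remaining maps.

To state a consequence, let $V_\delta=\bigcup_{c\in\CJ}B(c,\delta^{1/\ell_c})$. For $c\in\CJ$, put $\Lambda_c(\delta)=|Df^n(f(c))|$, where $n\ge1$ is least with $f^n(c)\in V_\delta$, and $\Lambda_c(\delta)=\infty$ if there is no such $n$. Recall that $f$ is \emph{backward contracting} if the following holds for each $r>1$, all small $\delta$ and all $c\in\CJ$: every pull-back of the component of $f^{-1}(B(f(c),r\delta))$ containing $c$ that comes within $\delta$ of a critical value has diameter less than $\delta$.

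\begin{coro}\label{cor:derivative}
Suppose that a rational map $f$ of degree at least two is backward contracting, or that
$\limsup_{\delta\to0}\min_{c\in\CJ}\Lambda_c(\delta)=\infty$.
Then $E(f,y)$ is absolute winning for every $y\in J(f)$.
\end{coro}

The first case is the theorem of~\cite{Ji} for rational maps, with two of its three hypotheses removed.

The next result locates $\Sigma(f)$. For separated maps it is Ma\~n\'e's theorem~\cite{Mane} with recurrence strengthened to bounded geometry.

\begin{theoalph}\label{thm:mane}
Let $f$ be a separated rational map of degree at least two.
\begin{enumerate}
\item If a compact forward invariant set $Z\subset J(f)\setminus\Sigma(f)$ contains no critical point and no parabolic periodic point, then $f$ is uniformly expanding on $Z$.
\item The set $\Sigma(f)$ contains every Cremer periodic point and the boundary of every Siegel disk and Herman ring.
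\end{enumerate}
\end{theoalph}

Thus, whenever $z^\ell+v$ has an irrationally neutral cycle, the closest returns of its critical point satisfy the bounds of Definition~\ref{def:bg}, whatever the degree and the rotation number. These are analogues of the real bounds of Herman and \'Swi\k{a}tek for critical circle maps~\cite{Sw}. In degree two, Dudko and Lyubich~\cite{DL} obtain much finer information by other methods.

For quadratic polynomials the criterion takes the following form.

\begin{theoalph}\label{thm:quadratic}
Let $f(z)=z^2+v$.
\begin{enumerate}
\item If $f$ has an irrationally neutral cycle, then $E(f,y)$ is absolute winning if and only if $y\notin\omega(0)$.
\item If $f$ has no such cycle and is at most finitely renormalizable, then every $E(f,y)$ is absolute winning.
\item For every $v\in\mathbb C$, the set of points whose orbits are not dense in $J(f)$ is absolute winning.
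\end{enumerate}
\end{theoalph}

Section~\ref{sec:prelim} collects facts on games and distortion. Theorem~\ref{thm:barrier} and Corollary~\ref{cor:derivative} are proved in Section~\ref{sec:alice}, Theorems~\ref{thm:main} and~\ref{thm:mane} in Section~\ref{sec:bob}, and Theorem~\ref{thm:quadratic} in Section~\ref{sec:quadratic}.

\section{Preliminaries}\label{sec:prelim}

We write $J=J(f)$. Games are played with closed balls $\overline B_J(x,r)=J\cap\overline{B(x,r)}$, $x\in J$, specified by centre and radius. A ball with centre $x'$ and radius $r'$ is \emph{nested} in $\overline B_J(x,r)$ if $d(x,x')+r'\le r$. These conventions are those of~\cite{BHNS,Ji}.

\subsection{The absolute game}

Fix $\beta\in(0,1)$. In McMullen's game~\cite{McM}, Bob plays balls $B_i$ of radii $R_i$, $i\ge0$. After $B_i$, Alice names a ball of radius at most $\beta R_i$. Bob's next ball must avoid it, be nested in $B_i$, and satisfy $R_{i+1}\ge\beta R_i$. Alice wins for $S\subset J$ if Bob cannot move, if $R_i\not\to0$, or if the common point $x_\infty$ of the balls $B_i$ lies in $S$. The set $S$ is \emph{absolute winning} if she has a winning strategy for every $\beta$.

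A nonempty compact set $X$ is \emph{uniformly perfect} if there is $\kappa\in(0,1)$ such that, for all $x\in X$ and all $r\le\kappa$, some $w\in X$ satisfies $\kappa r\le d(x,w)\le r$. The following observation is standard; compare~\cite{BHNS}.

\begin{lemm}\label{lem:up}
An absolute winning subset of $J$ meets every uniformly perfect compact set $X\subset J$.
\end{lemm}

\begin{proof}
Take $\beta=\kappa/9$. Bob plays small balls centred in $X$, with $R_{i+1}=\beta R_i$. If $B_i$ has centre $x$, choose $w\in X$ with $\kappa R_i/2\le d(x,w)\le R_i/2$. One of $x,w$ is at distance at least $\kappa R_i/4>2\beta R_i$ from the centre of Alice's ball, and is a legal centre for $B_{i+1}$. Hence $x_\infty\in X$.
\end{proof}

\subsection{The potential game}

Fix $a>0$ and $\beta\in(0,1)$. In the $(a,\beta)$-potential game Alice answers $B_i$ with at most countably many balls, whose radii $t_j$ satisfy $\sum_jt_j^a\le(\beta R_i)^a$. Bob plays any nested ball with $R_{i+1}\ge\beta R_i$. Alice wins if $R_i\not\to0$, or if $x_\infty$ lies in $S$ or in one of her balls. Since $J$ is compact and doubling, we have the following.

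\begin{prop}[{\cite[Appendix C]{FSU}, \cite{BHNS}}]\label{prop:games}
A set $S\subset J$ is absolute winning if and only if Alice can win the $(a,\beta)$-potential game for all $a$ and $\beta$. The class of these sets is closed under countable intersections and under removal of finite sets.
\end{prop}

A countable family $\cF$ of pairs $(p,\rho)\in J\times(0,\infty)$ is \emph{$N$-sparse} if, for all $x\in J$ and $t>0$, at most $N$ of its members satisfy $t\le\rho<2t$ and $d(p,x)\le3t$. This property is preserved when all the numbers $\rho$ are multiplied by a common factor in $(0,1)$.

\begin{lemm}\label{lem:sparse}
Given $N,a,\beta$, there is $\theta>0$ with the following property. If $\cF$ is $N$-sparse and $\rho<R_0$ for all its members, then Alice can win the $(a,\beta)$-potential game starting from $B_0$ for the set
$\{x\in J:d(x,p)>\theta\rho\text{ for all }(p,\rho)\in\cF\}$.
\end{lemm}

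\begin{proof}
Put $N'=N\lceil\log_2(1/\beta)\rceil$ and choose $\theta\in(0,1)$ with $N'(\theta/\beta)^a\le\beta^a$. At turn $i\ge1$ Alice names those balls $\overline B_J(p,\theta\rho)$ that meet $B_i$ and have $R_i\le\rho<R_{i-1}$. Apply sparseness at the centre of $B_i$ with $t=R_i,2R_i,4R_i,\dots$. It shows that there are at most $N'$ such balls. Each has radius at most $\theta R_i/\beta$, so the move is legal. If $R_i\to0$ and $d(x_\infty,p)\le\theta\rho$ for some member, then $\overline B_J(p,\theta\rho)$ was named at the turn with $R_i\le\rho<R_{i-1}$.
\end{proof}

\subsection{Distortion estimates}\label{sec:dist}

We use the following standard facts; see~\cite{Mil}. The constants $C_0,C_1\ge1$ and the small radius $r_f<\diam(J)/2$ depend only on $f$.

\smallskip
\noindent\textbf{(K)} Let $r\le r_f$, and let $g$ be univalent on $B(z,r)$, with image contained in a pull-back of a ball of radius at most $r_f$. Then $C_0^{-1}\le|Dg(w)|/|Dg(z)|\le C_0$ for $d(w,z)\le r/2$, and
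\begin{equation}\label{eq:koebe}
 B(g(z),C_0^{-1}t|Dg(z)|)\subset g(B(z,t))\subset B(g(z),C_0t|Dg(z)|)
 \quad(0<t\le r/2).
\end{equation}
This is the Koebe theorem in the spherical metric, as in~\cite[Section 2.4]{PRL}. The constant is uniform because every such pull-back omits one of two fixed cycles of period at least two.

We also use (K) along segments. Suppose that an inverse branch is continued along a geodesic segment of length at most $Lt$, and is defined on the ball of radius $t\le r_f$ about each point of the segment. Then its derivative is constant along the segment up to a factor depending only on $L$ and $C_0$.

\smallskip
\noindent\textbf{(L)} For $c\in\Crit(f)$ and $z\in B(c,r_f)$, the numbers $d(f(z),f(c))$ and $|Df(z)|$ are within a factor $C_1$ of $d(z,c)^{\ell_c}$ and $d(z,c)^{\ell_c-1}$, respectively. Every connected set $W$ meeting $B(c,r_f)$ satisfies
\begin{equation}\label{eq:root}
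 \diam W\le C_1(\diam f(W))^{1/\ell_c}.
\end{equation}
These follow from the local form $z\mapsto z^{\ell_c}$.

\smallskip
\noindent\textbf{(E)} For each $t>0$ there is $m(t)$ such that $f^n(B(x,t))\supset J$ for all $x\in J$ and $n\ge m(t)$. Consequently the diameters of the sets $f^n(B(x,t))$, $x\in J$, $n\ge0$, have a positive lower bound.

\smallskip
\noindent\textbf{(F)} If $x\notin J$, then $P(x)\cap J$ consists of parabolic periodic points. This follows from Sullivan's theorem and the classification of Fatou components.

\section{Barriers and absolute winning}\label{sec:alice}

In this section $f$ is any rational map of degree at least two. Call $\cC\subset\CJ$ \emph{saturated} if $P(c')\cap\cC=\varnothing$ for every critical point $c'\notin\cC$. The set $\cC(y)$ is saturated, by its definition and (F). So is $\{c\}$ when $c$ is isolated. The main step toward Theorem~\ref{thm:barrier} is the following.

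\begin{prop}\label{prop:critical}
If $\cC$ is saturated and has barriers, then $E(f,\cC)$ is absolute winning on $J$.
\end{prop}

\subsection{Pull-backs at a barrier}

Put $C_2=\lceil4C_0^2\rceil$ and $\ell_*=\max_{c\in\Crit(f)}\ell_c$. For an integer $K\ge C_2$ let
\[
 \eps_K=\tfrac13e^{-8C_2}(4KC_1)^{-\ell_*}.
\]

\begin{lemm}\label{lem:key}
Let $\cC\subset\CJ$, $K\ge C_2$ and $0<\eps\le\eps_K$. Let $\cB$ be a finite family of balls of radii at most $r_f$ that includes a ball $B(c,s_c)$ for each $c\in\cC$. Assume that
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item no ball of $\cB$ meets $P(c')$ for a critical point $c'\notin\cC$;
\item no $f^n$, $n\ge0$, maps a ball $B(f(c),\eps s_c^{\ell_c})$, $c\in\cC$, univalently into a ball of $\cB$.
\end{enumerate}
Then for each $B(z,s)\in\cB$, every pull-back $W$ of $B(z,s/(4K))$ satisfies
\begin{equation}\label{eq:key}
 \diam W\le\frac{C_2}{K}\bigl(\dist(W,f(c))+\eps s_c^{\ell_c}\bigr)
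 \quad\text{for all }c\in\cC.
\end{equation}
\end{lemm}

\begin{proof}
Call $B(w,t)$ \emph{admissible} if $d(w,z)+4Kt\le s$ for some $B(z,s)\in\cB$. We prove \eqref{eq:key} for all pull-backs of admissible balls by $f^n$, by induction on $n$. Note that \eqref{eq:key} passes from a set to its nonempty subsets.

Let $W$ be a pull-back of an admissible ball $B(w,t)$ by $f^n$, and put $Q=B(w,2Kt)$. For $0\le j\le n$ let $Q_j$ be the pull-back of $Q$ by $f^j$ containing $f^{n-j}(W)$.

\emph{Case 1: none of $Q_1,\dots,Q_n$ contains a critical point.} This includes the case $n=0$. There is an inverse branch $\phi:Q\to Q_n$. Put $b=Kt|D\phi(w)|$. By \eqref{eq:koebe}, $\diam W\le2C_0b/K$ and $Q_n\supset B(\phi(w),b/C_0)$. By (b), this last ball does not contain $B(f(c),\eps s_c^{\ell_c})$, for any $c\in\cC$. Hence
\[
 \frac b{C_0}\le d(\phi(w),f(c))+\eps s_c^{\ell_c}
 \le\diam W+\dist(W,f(c))+\eps s_c^{\ell_c}.
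\]
Since $2C_0^2/K\le1/2$, these inequalities give \eqref{eq:key}.

\emph{Case 2: there is a least $j\ge1$ such that $Q_j$ contains a critical point $c$.} Then $f^j(c)\in Q$, so $c\in\cC$ by (a). There is an inverse branch $\phi:Q\to Q_{j-1}$, and $\phi(f^j(c))=f(c)$. For $x\in Q$ put
\[
 u(x)=d(\phi(x),f(c))+\eps s_c^{\ell_c}.
\]
For each $x\in Q$ the ball $B(x,t/2)$ is admissible. If $x'\in Q$ and $d(x,x')<t/2$, then $\phi$ maps the segment $[x,x']$ into a pull-back of this ball by $f^{j-1}$. The induction hypothesis therefore gives $u(x')\le(1+C_2/K)u(x)$.

Any point of $Q$ is reached from $f^j(c)$ by $8K$ such steps along a geodesic in $Q$. Hence $u\le e^{8C_2}\eps s_c^{\ell_c}$ on $Q$. By \eqref{eq:root} and the choice of $\eps_K$,
\[
 \diam Q_j\le C_1(2e^{8C_2}\eps)^{1/\ell_c}s_c<s_c/(4K).
\]
Thus $Q_j$ lies in the admissible ball $B(c,s_c/(4K))$. So $W$ lies in a pull-back of this ball by $f^{n-j}$, and the induction hypothesis gives \eqref{eq:key}.
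\end{proof}

The next lemma is backward contraction at a single scale. Its second part is the first entry argument of~\cite{RL,Ji}.

\begin{lemm}\label{lem:scale}
Let $\cC$ be saturated and have barriers, and let $0<\eta\le1/2$. There are radii $r_c<\min\{\eta,r_f\}$, $c\in\cC$, such that the following hold for all $c,c'\in\cC$.
\begin{enumerate}
\item If a pull-back of $B(c',r_{c'})$ by $f^n$, $n\ge1$, meets $B(c,r_c)$, then its diameter is less than $\eta r_c$.
\item Suppose that $f^n(x)\in B(c,r_c)$ and that $x,\dots,f^{n-1}(x)$ lie outside $\bigcup_{c''\in\cC}B(c'',\eta r_{c''})$. Then the pull-back of $B(c,r_c)$ by $f^n$ containing $x$ is univalent.
\end{enumerate}
\end{lemm}

\begin{proof}
Choose $K$ large, and then an $\eps$-barrier $(s_c)$ with $\eps\le\min\{\eps_K,\eta,r_f\}$ so small that (a) holds for $\cB=\{B(c,s_c)\}$. Put $r_c=s_c/(4K)$, so that $\eps s_c^{\ell_c}\le r_c^{\ell_c}$.

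Let $W$ be as in (1). Then $f(W)$ is a pull-back of $B(c',r_{c'})$ within distance $C_1r_c^{\ell_c}$ of $f(c)$. By \eqref{eq:key} and \eqref{eq:root},
\[
 \diam W\le C_1\bigl(C_2(C_1+1)/K\bigr)^{1/\ell_c}r_c,
\]
which is less than $\eta r_c$ if $K$ is large.

If (2) fails, then for some $m<n$ the pull-back by $f^{n-m}$ containing $f^m(x)$ contains a critical point $c''$. By (a) we have $c''\in\cC$. By (1), $f^m(x)\in B(c'',\eta r_{c''})$, a contradiction.
\end{proof}

\begin{lemm}\label{lem:away}
Suppose that $y\in J$ is not a parabolic periodic point and that $\cC(y)$ has barriers. For each $\rho>0$ and all sufficiently small $r$ the following holds. If $f^n(x)\in B(y,r)$ and the points $x,\dots,f^{n-1}(x)$ are at distance at least $\rho$ from $\cC(y)$, then the pull-back of $B(y,r)$ by $f^n$ containing $x$ is univalent.
\end{lemm}

\begin{proof}
Take $K=C_2$ and an $\eps$-barrier for $\cC=\cC(y)$. Choose $\eps\le\min\{\eps_K,r_f\}$ so small that $C_1\eps^{1/\ell_*}<\rho$ and (a) holds for the balls $B(c,s_c)$. Let $\cB$ consist of these balls and one more ball $B(y,s)$. For small $s$, condition (a) holds by (F) and the definition of $\cC(y)$, and condition (b) holds by (E).

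Let $r\le s/(4K)$. If a pull-back $W$ of $B(y,r)$ by a positive iterate contains a critical point $c$, then $c\in\cC$, and \eqref{eq:key} gives $\diam f(W)\le\eps$. Hence $\diam W<\rho$, and $W$ contains none of the points $x,\dots,f^{n-1}(x)$.
\end{proof}

\subsection{Inverse branches}

Let $y\in J$ and $r\le r_f$. To each inverse branch $\phi$ on $B(y,r)$ associate
\[
 p_\phi=\phi(y),\qquad\rho_\phi=r|D\phi(y)|.
\]
Let $\cF(y,r)$ be the family of the pairs $(p_\phi,\rho_\phi)$. By \eqref{eq:koebe},
\begin{equation}\label{eq:balls}
 B\Bigl(p_\phi,\frac{\rho_\phi}{2C_0}\Bigr)\subset\phi(B(y,r/2)),\qquad
 \phi(B(y,\tau r))\subset B(p_\phi,C_0\tau\rho_\phi)\quad(\tau\le1/2).
\end{equation}

\begin{lemm}\label{lem:count}
Each family $\cF(y,r)$ is $N$-sparse for some $N$. Moreover, there is $N_0$, depending only on $f$, such that $\cF(c,r_c)$ is $N_0$-sparse whenever $r_c$ is given by Lemma~\ref{lem:scale} with $\eta\le1/(4C_0^2)$.
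\end{lemm}

\begin{proof}
Consider the branches with $t\le\rho_\phi<2t$ and $d(p_\phi,x)\le3t$. Divide them into at most $N_0$ groups, so that within a group the points $p_\phi$ are at mutual distance less than $t/(2C_0)$.

Let $\phi$ and $\psi$ be in the same group, and be branches of $f^{-n}$ and $f^{-m}$ with $n\le m$. By \eqref{eq:balls}, $p_\psi\in\phi(B(y,r/2))$. If $n=m$, it follows that $\phi=\psi$. If $n<m$, then $\chi=f^n\circ\psi$ is an inverse branch of $f^{m-n}$ on $B(y,r)$, and
\[
 \chi(y)\in J\cap B(y,r/2),\qquad
 |D\chi(y)|=\frac{|D\psi(y)|}{|D\phi(\chi(y))|}\ge\frac1{2C_0}.
\]
So the pull-back $\chi(B(y,r))$ contains $B(\chi(y),r/(4C_0^2))$. By (E), this bounds $m-n$ in terms of $r$, and so bounds the size of each group. In the situation of the second assertion it contradicts Lemma~\ref{lem:scale}(1), so each group has at most one member.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:critical} and Theorem~\ref{thm:barrier}}

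\begin{proof}[Proof of Proposition~\ref{prop:critical}]
We may assume that $\cC\ne\varnothing$. Fix $a$ and $\beta$, and take $\theta$ from Lemma~\ref{lem:sparse} with $N=N_0\#\cC$. After Bob has played $B_0$, Alice chooses a small $\eta\le\min\{\theta/C_0,1/(4C_0^2)\}$ and radii $r_c<\eta$ as in Lemma~\ref{lem:scale}. The family $\cF=\bigcup_{c\in\cC}\cF(c,r_c)$ is $N$-sparse. For each of its members, an iterate maps $B(p_\phi,\rho_\phi/(2C_0))$ into a ball of radius less than $\eta$. By (E), if $\eta$ is small enough then all the numbers $\rho_\phi$ are less than $R_0$.

By Lemma~\ref{lem:sparse}, it now suffices to check that a point $x\in J$ lies in $E(f,\cC)$ if $d(x,p_\phi)>\theta\rho_\phi$ for all members of $\cF$. Suppose that the orbit of $x$ enters $\bigcup_cB(c,\eta r_c)$, and consider its first entry. By Lemma~\ref{lem:scale}(2), $x\in\phi(B(c,\eta r_c))$ for some $c\in\cC$ and some inverse branch $\phi$ on $B(c,r_c)$. Then \eqref{eq:balls} gives $d(x,p_\phi)<\theta\rho_\phi$, a contradiction.
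\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
For $r\le r_f$ let
\[
 S(y,r)=\Bigl\{x\in J:\inf_\phi d(x,p_\phi)/\rho_\phi>0\Bigr\},
\]
where $\phi$ runs over the inverse branches on $B(y,r)$. The numbers $\rho_\phi$ are bounded, by \eqref{eq:balls}. After Bob's first move Alice can multiply them by a common small factor and apply Lemmas~\ref{lem:count} and~\ref{lem:sparse}. So $S(y,r)$ is absolute winning. By Proposition~\ref{prop:critical}, so is
\[
 S=E(f,\cC(y))\cap\bigcap_{k\ge1}S(y,r_f/k).
\]

Assume first that $y$ is not a parabolic periodic point, and let $x\in S$. The orbit of $x$ stays at a positive distance from $\cC(y)$, so Lemma~\ref{lem:away} applies to it with $r=r_f/k$ for some $k$. If $f^n(x)\in B(y,\tau r)$ with $\tau\le1/2$, then $d(x,p_\phi)<C_0\tau\rho_\phi$ for some inverse branch $\phi$ on $B(y,r)$. Since $x\in S(y,r)$, this is impossible for small $\tau$. Hence $S\subset E(f,y)$.

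Now let $y$ belong to a parabolic cycle $O$, and put $Y=f^{-1}(O)\setminus O$. Each $y'\in Y$ is not periodic and satisfies $\cC(y')\subset\cC(y)$. So $E(f,Y)\setminus O$ is absolute winning. We show that each point $x$ of this set lies in $E(f,y)$.

Let $g$ be the local inverse of $f$ near $O$ that preserves $O$. Choose a neighbourhood $U$ of $O$ so small that $x\notin U$ and the orbit of $x$ avoids $f^{-1}(U)\setminus g(U)$. Near $O$, the set $J\setminus O$ lies in the repelling petals. Hence there is a neighbourhood $U'$ of $O$ with $g^k(U'\cap J)\subset U$ for all $k\ge0$. If $f^n(x)\in U'$, then by induction $f^{n-k}(x)=g^k(f^n(x))$ for $k\le n$. This gives $x\in U$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:derivative}]
It suffices to show that $\CJ$ has barriers. Fix $\eps$, take $\delta$ small, and put $s_c=\delta^{1/\ell_c}$. Suppose that $f^q$ maps $Q=B(f(c),\eps\delta)$ univalently into $B(c',s_{c'})$.

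We have $f(B(c',s_{c'}))\subset B(f(c'),2C_1\delta)$. So this contradicts backward contraction, applied with $r=2C_1/\eps$ at the scale $\eps\delta$.

For the second case, let $n\le q+1$ be the least positive integer with $f^n(c)\in V_\delta$, say $f^n(c)\in B(c'',s_{c''})$. The set $f^{n-1}(Q)$ lies in $B(c'',s_{c''})$ if $n=q+1$, and it omits $c''$ if $n\le q$. In either case \eqref{eq:koebe} gives $\eps\delta|Df^{n-1}(f(c))|\le2C_0s_{c''}$. By (L), $\Lambda_c(\delta)\le2C_0C_1/\eps$. By hypothesis there are arbitrarily small $\delta$ for which this fails for every $c$.
\end{proof}

\section{Bounded geometry and absolute winning}\label{sec:bob}

In Subsections~\ref{sec:returns} and~\ref{sec:cantor}, $c\in\CJ$ is recurrent and isolated, and $f$ is otherwise arbitrary. We write $\ell=\ell_c$, $v=f(c)$, $c_k=f^k(c)$, and $d_k=d(c_{n_k},c)$, where the $n_k$ are the closest return times.

\begin{prop}\label{prop:equiv}
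The point $c$ has bounded geometry if and only if $\{c\}$ does not have barriers.
\end{prop}

\begin{prop}\label{prop:cantor}
If $c$ has bounded geometry, there is a uniformly perfect compact set $X\subset J$ such that $c\in\overline{\cO^+(x)}$ for every $x\in X$.
\end{prop}

\subsection{Closest returns}\label{sec:returns}

\begin{lemm}\label{lem:unbounded}
If $\{c\}$ has barriers, then $c$ does not have bounded geometry.
\end{lemm}

\begin{proof}
Take $\eta$ small and $r=r_c$ as in Lemma~\ref{lem:scale}. Let $n\ge1$ be least with $c_n\in B(c,r/2)$. Then $n=n_k$ for some $k\ge2$, and $r\le2d_{k-1}$. By Lemma~\ref{lem:scale}(2), there is an inverse branch $\phi$ of $f^{n-1}$ on $B(c,r)$ with $\phi(c_n)=v$. By Lemma~\ref{lem:scale}(1), the pull-back of $B(c,r)$ by $f^n$ containing $c$ has diameter less than $\eta r$. So $\phi(B(c,r))\subset B(v,C_1(\eta r)^\ell)$.

Applying \eqref{eq:koebe} on $B(c_n,r/2)$ gives $|D\phi(c_n)|\le4C_0C_1\eta^\ell r^{\ell-1}$. Therefore
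\[
 |Df^{n_k}(v)|=\frac{|Df(c_n)|}{|D\phi(c_n)|}
 \ge\frac{\eta^{-\ell}}{4C_0C_1^2}\Bigl(\frac{d_k}{2d_{k-1}}\Bigr)^{\ell-1}.
\]
As $\eta$ is arbitrary, the two bounds in Definition~\ref{def:bg} cannot both hold.
\end{proof}

From now on assume that $\{c\}$ has no $\eps$-barrier, for some fixed $\eps$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ involve constants depending only on $f$ and $\eps$.

Let $s>0$ be small. In particular, assume that $B(c,3s)$ misses $P(c')$ for all critical points $c'\ne c$. Some iterate $f^q$ maps $Q=B(v,\eps s^\ell)$ univalently into $B(c,s)$. Let $n\le q+1$ be the least positive integer with $c_n\in B(c,s)$. Then
\begin{equation}\label{eq:free}
 B(c,s)\text{ contains no critical value of }f^m\text{ for }m\le n-1.
\end{equation}
For $1\le k\le n$ the map $f^{k-1}$ is univalent on $Q$, and (K) applies to it. Let $\phi_k$ be its inverse, and put
\[
 a_k=s^\ell|Df^{k-1}(v)|,\quad\text{so that}\quad|D\phi_k(c_k)|=s^\ell/a_k .
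\]
By \eqref{eq:koebe}, $f^{k-1}(Q)\supset B(c_k,\eps a_k/(2C_0))$. If $c_k\in B(c,2s)$, let $\sigma_k$ be the largest radius, not exceeding $s$, such that the germ of $\phi_k$ at $c_k$ extends to an inverse branch on $B(c_k,\sigma_k)$. We keep the name $\phi_k$ for this extension. Then
\begin{equation}\label{eq:sigma}
 \sigma_k\gtrsim\min\{s,a_k\}.
\end{equation}
Put $M=2\cdot3^\ell C_0C_1$.

\begin{lemm}\label{lem:returns}
There is $\tau\in(0,1/2)$, independent of $s$, such that the following hold.
\begin{enumerate}
\item $a_n\lesssim s$.
\item $d(c_n,c)\ge\tau s$.
\item If $1\le k\le n$, $c_k\in B(c,2s)$ and $Ma_k\le s$, then $\sigma_k<Ma_k$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The set $f^{n-1}(Q)$ lies in $B(c,s)$ if $n=q+1$. It omits $c$ if $n\le q$, since $f^n$ is then univalent on $Q$. In either case $\eps a_n/(2C_0)\le s$.

(2) For small $\tau$, (L), \eqref{eq:koebe} and (1) give
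\[
 f^n(B(c,2\tau s))\subset B(c_n,C_0C_1(2\tau)^\ell a_n)\subset B(c_n,\tau s).
\]
If $d(c_n,c)<\tau s$, then $f^n$ maps $B(c,2\tau s)$ into itself. This is impossible because $c\in J$.

(3) Otherwise $\phi_k$ is defined on $B(c_k,Ma_k)\subset B(c,3s)$. By \eqref{eq:koebe} the image of this ball contains $B(v,Ms^\ell/(2C_0))$, which contains $f(B(c,3s))$. Then $f^k$ maps $B(c,3s)$ into itself, which is again impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:equiv}]
One implication is Lemma~\ref{lem:unbounded}. For the other, apply Lemma~\ref{lem:returns} with $s=d_{k-1}$ and $k$ large. Then $n=n_k$, so $d_k\ge\tau d_{k-1}$, and
$|Df^{n_k}(v)|=|Df(c_n)|\,a_n/s^\ell\lesssim1$.
\end{proof}

\subsection{Preimages of the critical point}\label{sec:cantor}

We keep the notation above. By \eqref{eq:free}, $\phi_n$ extends to $B(c,s)$. However, $c_n$ may be very close to the boundary of this ball, and then the distortion of $\phi_n$ between $c_n$ and $c$ is not controlled. In that case we find a suitable branch at an earlier time.

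\begin{lemm}\label{lem:branch}
For some $1\le i\le n$ there is an inverse branch $\phi$ of $f^{i-1}$ on $B(c,s)$ with
\[
 |D\phi(c)|\asymp s^{\ell-1},\qquad d(\phi(c),v)\lesssim s^\ell .
\]
\end{lemm}

\begin{proof}
\emph{Case 1: $a_n>s/(2M)$.} Then $a_n\asymp s$, and $\sigma_n\asymp s$ by \eqref{eq:sigma}. The branch $\phi_n$ is defined on $B(c,s)\cup B(c_n,\sigma_n)$, hence on the ball of radius $\sigma_n/2$ about each point of the segment $[c_n,c]$. By (K), $|D\phi_n|\asymp s^\ell/a_n\asymp s^{\ell-1}$ along this segment. Since $\phi_n(c_n)=v$, we can take $i=n$ and $\phi=\phi_n$.

\emph{Case 2: $a_n\le s/(2M)$.} Call $j\in\{1,\dots,n\}$ \emph{good} if
\[
 a_j\le s/(2M)\quad\text{and}\quad d(c_j,c)+2Ma_j<2s .
\]
The index $n$ is good. Let $j$ be the least good index, and put $\sigma=\sigma_j$. By \eqref{eq:sigma} and Lemma~\ref{lem:returns}(3),
\[
 \sigma\asymp a_j,\qquad\sigma<Ma_j\le s/2 .
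\]

\emph{Step 1: the singularity of $\phi_j$.} The branch $\phi_j$ extends continuously to the closure of $B(c_j,\sigma)$, because the fibres of $f^{j-1}$ are finite. Since $\sigma<s$ is maximal, the extension maps some boundary point $w_0$ to a critical point of $f^{j-1}$. So $f^{i-1}(\phi_j(w_0))$ is a critical point of $f$ for some $1\le i\le j-1$. The forward orbit of this critical point contains $w_0\in B(c,2s)$, so the critical point is $c$. Thus
\[
 w_0=c_k,\quad\text{where }k=j-i\in\{1,\dots,j-1\}.
\]
We have $d(c_k,c)<d(c_j,c)+Ma_j$. If $a_k\le a_j/2$, then $k$ would be good, contrary to the choice of $j$. Hence $a_k>a_j/2$, and \eqref{eq:sigma} gives $\sigma_k\gtrsim\sigma$.

\emph{Step 2: $a_k\asymp\sigma$.} Put $\psi=f^{i-1}\circ\phi_j$. This is an inverse branch of $f^k$ on $B(c_j,\sigma)$, continuous up to the boundary, with
\[
 \psi(c_j)=c_i,\qquad\psi(c_k)=c .
\]
The map $f\circ\psi$ is an inverse branch of $f^{k-1}$ that tends to $v$ at $c_k$. Since $f^{k-1}$ is univalent near $v$, it agrees with $\phi_k$ on $B(c_j,\sigma)\cap B(c_k,\sigma_k)$. So it continues to the ball of radius $\min\{\sigma,\sigma_k\}/2\asymp\sigma$ about each point of the segment $\gamma=[c_j,c_k]$, whose length is $\sigma$. By (K),
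\begin{equation}\label{eq:along}
 |D(f\circ\psi)|\asymp s^\ell/a_k\quad\text{along }\gamma .
\end{equation}
Since $1\le i<n$, we have $d(c_i,c)\ge s$. Therefore \eqref{eq:root} and \eqref{eq:along} give
\[
 s\le\diam\psi(\gamma)\lesssim s\,(\sigma/a_k)^{1/\ell}.
\]
Thus $a_k\lesssim\sigma$. By Step 1, $a_k\asymp\sigma$.

\emph{Step 3: the branch.} Choose $w\in\gamma$ such that $z=\psi(w)$ satisfies $d(z,c)=s/2$. By (L), $d(f(z),v)\asymp s^\ell$ and $|Df(z)|\asymp s^{\ell-1}$. Hence \eqref{eq:along} and Step 2 give
\[
 d(w,c_k)\gtrsim\sigma,\qquad|D\psi(w)|\asymp s/\sigma .
\]
By the first of these estimates, (K) applies to $\phi_j$ along $[c_j,w]$. It gives
\[
 |D\phi_j(w)|\asymp s^\ell/\sigma,\qquad d(\phi_j(w),v)\lesssim s^\ell .
\]
By \eqref{eq:free}, there is an inverse branch $\phi$ of $f^{i-1}$ on $B(c,s)$ with $\phi(z)=\phi_j(w)$. Near $w$ we have $\phi\circ\psi=\phi_j$. So $|D\phi(z)|\asymp s^{\ell-1}$ and $d(\phi(z),v)\lesssim s^\ell$. Since $d(z,c)=s/2$, a last application of (K) transfers both estimates from $z$ to $c$.
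\end{proof}

\begin{lemm}\label{lem:chi}
There is $L\ge1$ such that for every small $t>0$ there is an inverse branch $\chi_t$ on $B(c,t)$ with
\[
 \chi_t(B(c,t))\subset B(c,Lt),\qquad
 L^{-1}\le|D\chi_t(c)|\le L,\qquad d(\chi_t(c),c)\ge t/L .
\]
\end{lemm}

\begin{proof}
Apply Lemma~\ref{lem:branch} with $s=t/\tau$. By \eqref{eq:koebe}, $\phi(B(c,t))$ lies in a ball of radius $\lesssim t^\ell$ about $v$. It omits $v$, because $f^{i-1}(v)=c_i$ lies outside $B(c,t)$ by the definition of $n$ and Lemma~\ref{lem:returns}(2).

Near $c$ the map $f$ is branched only over $v$. So $\phi$ lifts to a map $\chi_t$ on $B(c,t)$ with $f\circ\chi_t=\phi$, whose image omits $c$ and lies within distance $\lesssim t$ of $c$. By (L), $|D\chi_t(c)|=|D\phi(c)|/|Df(\chi_t(c))|\gtrsim1$. Since the image omits $c$, \eqref{eq:koebe} gives
\[
 t|D\chi_t(c)|/(2C_0)\le d(\chi_t(c),c)\lesssim t .
\]
The remaining bounds follow.
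\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cantor}]
By Proposition~\ref{prop:equiv}, Lemma~\ref{lem:chi} applies. Put $\lambda=1/(4C_0L)$ and $t_m=\lambda^mt_0$, with $t_0$ small. We define finite sets $G_m$ of inverse branches on $B(c,t_m)$. Let $G_0=\{\mathrm{id}\}$. Each $g\in G_m$ has two \emph{children} in $G_{m+1}$: its restriction to $B(c,t_{m+1})$, and $g\circ\chi_{t_{m+1}}$.

For $g\in G_m$ put $\rho_g=t_m|Dg(c)|$ and $X_g=g(\overline{B(c,t_m/2)})$, and call $g(c)$ the \emph{centre} of $g$. By (K) and Lemma~\ref{lem:chi}:
\begin{enumerate}
\item $\diam X_g\le C_0\rho_g$;
\item each child $h$ of $g$ satisfies $X_h\subset X_g$ and $4\lambda^2\le\rho_h/\rho_g\le1/4$;
\item the centres of the two children of $g$ are at distance at least $4\lambda^2\rho_g$ from each other.
\end{enumerate}
Let $X=\bigcap_m\bigcup_{g\in G_m}X_g$. This compact set contains all centres, because the first child has the same centre as its parent. The centres lie in $J$ and are dense in $X$, so $X\subset J$. The orbit of each point of $X$ enters $B(c,t_m)$ for every $m$.

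Let $x\in X$ and $0<r<C_0t_0$. Take $m$ large and an element of $G_m$ whose set contains $x$. Among this element and its ancestors, let $g$ be the earliest with $C_0\rho_g\le r$. By (2), $C_0\rho_g\ge4\lambda^2r$. By (1) and (3), the centre of one of the children of $g$ is at a distance from $x$ between $2\lambda^2\rho_g\ge8\lambda^4r/C_0$ and $r$. So $X$ is uniformly perfect.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:mane}}

\begin{lemm}\label{lem:combine}
If $f$ is separated and $y\in J\setminus\Sigma(f)$, then $\cC(y)$ has barriers.
\end{lemm}

\begin{proof}
Let $c\in\cC(y)$. If $c$ is not recurrent, then $c\notin P(c)$, so $\{c\}$ has barriers. If $c$ is recurrent, then $y\in\omega(c)$, so $c$ does not have bounded geometry. Then $\{c\}$ has barriers by Proposition~\ref{prop:equiv}.

The relation $c\in P(c')$ is transitive. Two distinct points related in both directions would be recurrent and not isolated. So we can list $\cC(y)$ as $c^1,\dots,c^m$, with $c^i\notin P(c^j)$ for $i<j$.

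Given $\eps$, choose $s_1,\dots,s_m$ in this order. Take for $s_i$ an $\eps$-barrier for $\{c^i\}$ that is small enough to satisfy two conditions. First, $B(c^i,s_i)$ misses $P(c^j)$ for $j>i$. Second, it contains no forward image of $B(f(c^j),\eps s_j^{\ell_{c^j}})$ for $j<i$, which is possible by (E). These radii form an $\eps$-barrier for $\cC(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $y\notin\Sigma(f)$, then $E(f,y)$ is absolute winning by Lemma~\ref{lem:combine} and Theorem~\ref{thm:barrier}. Suppose that $y\in\omega(c)$, where $c$ has bounded geometry, and take $X$ from Proposition~\ref{prop:cantor}. The orbit closure of each point of $X$ contains $c$, hence also $y$. So $X\cap E(f,y)=\varnothing$, and $E(f,y)$ is not absolute winning by Lemma~\ref{lem:up}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mane}]
(1) Apply Lemmas~\ref{lem:combine} and~\ref{lem:away} at each $y\in Z$, with $\rho=\dist(Z,\Crit(f))$. By compactness there is $r\le r_f$ such that, for all $x\in Z$ and $n\ge0$, the pull-back of $B(f^n(x),r)$ by $f^n$ containing $x$ is univalent. By \eqref{eq:koebe}, it contains the ball about $x$ of radius $r/(2C_0|Df^n(x)|)$. By (E), $|Df^n|\to\infty$ uniformly on $Z$. Hence $f$ is uniformly expanding on $Z$.

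(2) By (1), every Cremer cycle meets $\Sigma(f)$. As $\Sigma(f)$ is forward invariant, it contains the cycle.

Let $\Delta$ be a rotation domain, and let $Z$ be the union of the boundaries of the domains in its cycle. There are integers $m_k\to\infty$ such that $f^{m_k}\to\mathrm{id}$ locally uniformly on these domains. Suppose that some $y\in\partial\Delta$ is not in $\Sigma(f)$. The set $\Sigma(f)$ is closed, $\partial\Delta$ has no isolated points, and there are only finitely many parabolic cycles. So we may assume that $y$ is not a parabolic periodic point. By Lemma~\ref{lem:combine}, $\cC(y)$ has barriers.

We claim that $\cC(y)\cap Z=\varnothing$. Otherwise some $c\in\cC(y)$ lies on the boundary of a domain $\Delta'$ of the cycle. Take $r_c$ from Lemma~\ref{lem:scale}, with $\eta$ small. There is a compact arc $\gamma\subset\Delta'\cap B(c,r_c)$ of diameter at least $r_c/2$. For large $k$ we have $f^{m_k}(\gamma)\subset B(c,r_c)$, so $\gamma$ lies in a pull-back of $B(c,r_c)$. This contradicts Lemma~\ref{lem:scale}(1) and proves the claim.

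By Lemma~\ref{lem:away}, there is $r\le r_f$ such that every pull-back of $B(y,r)$ meeting $Z$ is univalent. Fix $z\in\Delta\cap B(y,r/4)$. For large $k$ let $W_k$ be the pull-back of $B(y,r)$ by $f^{m_k}$ containing $z$. It meets both $\Delta$ and $J$, so it meets $\partial\Delta$ and is univalent. Let $\phi_k:B(y,r)\to W_k$ be the inverse branch. Since $|Df^{m_k}(z)|\to1$, (K) shows that $W_k$ contains a ball about $\phi_k(y)\in J$ whose radius does not depend on $k$. This contradicts (E).
\end{proof}

\section{Quadratic polynomials}\label{sec:quadratic}

Let $f(z)=z^2+v$. This map is separated, and $\Sigma(f)$ is either empty or equal to $\omega(0)$. We use two known results.

\begin{prop}[{Lyubich~\cite[Theorem III]{Lyu}}]\label{prop:lyubich}
Let $g$ be a non-renormalizable quadratic-like map with both fixed points repelling and with recurrent critical point $0$. Then there are arbitrarily small topological disks $0\in U\subset V$, consecutive members of the principal nest, such that $V\setminus\overline U$ has arbitrarily large modulus and $g^m(U)=V$, where $m$ is the first return time of $0$ to $V$.
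\end{prop}

\begin{prop}[Dudko and Lyubich~\cite{DL}]\label{prop:dl}
A quadratic polynomial with an irrationally neutral fixed point is a homeomorphism of a compact invariant set containing its critical point.
\end{prop}

\begin{lemm}\label{lem:yoccoz}
Suppose that $f$ is at most finitely renormalizable, and that its last renormalization $g$ (which is $f$ itself if there is none) has both fixed points repelling. Then $\Sigma(f)=\varnothing$.
\end{lemm}

\begin{proof}
We may assume that $0\in J$ is recurrent. By Proposition~\ref{prop:equiv} it suffices to show that $\{0\}$ has barriers. Take $U\subset V$ from Proposition~\ref{prop:lyubich}. The small Julia sets of a cycle meet only at periodic points~\cite[Theorem 7.3]{McM94}, so if $V$ is small it meets only the one containing $0$. Hence $f^m(U)=V$, where $m$ is now the first return time of $0$ to $V$ under $f$.

Fix $\eps$ and put $s=\dist(0,\partial V)/2$. If the modulus is large enough, then $\diam(U)/s$ is so small that $f(U)\subset Q=B(v,\eps s^2)$. Thus $f^{m-1}(Q)\supset V$. Suppose that $f^q$ maps $Q$ univalently into $B(0,s)$. Then $q\ge m-1$. Equality is impossible, since $V\not\subset B(0,s)$. If $q\ge m$, then $f^q$ has a critical point in $Q$, because $0\in f^{m-1}(Q)$. This is also impossible. So $s$ is an $\eps$-barrier, provided that $V$ is small.
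\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
(1) By Theorem~\ref{thm:mane}(2), $\Sigma(f)\ne\varnothing$. So $\Sigma(f)=\omega(0)$, and Theorem~\ref{thm:main} applies.

(2) If $0\notin J$, then $\Sigma(f)=\varnothing$. Otherwise all cycles in $\mathbb C$ are repelling, and $\Sigma(f)=\varnothing$ by Lemma~\ref{lem:yoccoz}. Again Theorem~\ref{thm:main} applies.

(3) By Corollary~\ref{cor:nd} we must show that $\Sigma(f)\ne J$, and we may assume that $\Sigma(f)=\omega(0)$. If $f$ is renormalizable, then $\omega(0)$ lies in a cycle of small Julia sets, which is a proper subset of $J$. Otherwise Lemma~\ref{lem:yoccoz} shows that $f$ has a non-repelling fixed point in $\mathbb C$. It is irrationally neutral because $0\in J$. By Proposition~\ref{prop:dl}, $f$ is injective on $\omega(0)$. It is not injective on $J$, so $\omega(0)\ne J$.
\end{proof}

\end{document}
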